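\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{hypothesis}{Hypothesis A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\E}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\sums}{\sideset{}{^*}\sum}
\title{The fourth moment of newforms of large prime level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We study the fourth moment of an individual holomorphic newform $f$ of fixed weight and large prime level. We assume the Generalized Riemann Hypothesis (GRH) and square-root cancellation in additive twists of the coefficients of $\Sym^2 f$. Under these hypotheses we show that the fourth moment tends to $2$, the value for a complex Gaussian. We also show that the fourth moment of a Hecke eigenvector of the supersingular isogeny graph tends to $3$, the value for a real Gaussian.
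\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The random wave conjecture}
Berry \cite{Berry} predicted that high energy eigenfunctions of a chaotic system have Gaussian values. On the modular surface the fourth moment is a natural test, because the triple product formula turns it into an average of central $L$-values. For Hecke--Maa{\ss} forms of large eigenvalue, Buttcane and Khan \cite{BK2} obtained the Gaussian value $3$ under the Lindel\"of Hypothesis. Ki \cite{Ki} proved an essentially optimal upper bound without any hypothesis, and an unconditional proof of the asymptotic formula has recently been given by Zhu \cite{Zhu}. For holomorphic forms of large weight, Blomer, Khan and Young \cite{BKY} conjectured that the limit is $2$, and Zenz \cite{Zenz} showed under GRH that the fourth moment is bounded.

The same question can be asked when the level $q$ grows. Normalize the surface to have area one and the form to have mean square one. For prime $q$, Blomer \cite{Blomer} proved the bound $O(q^\varepsilon)$ for the fourth moment on average over Maa{\ss} forms. For individual forms, Liu, Masri and Young \cite{LMY} obtained $O(q^{1/2+\varepsilon})$, and Buttcane and Khan \cite{BK1} obtained $O(q^{1/4-\delta})$ for holomorphic forms of large fixed weight. The Lindel\"of Hypothesis gives $O(q^\varepsilon)$, a bound which Fischer \cite{Fischer} has proved when $q$ is a large power of a fixed odd prime. All of these are upper bounds. We know of no asymptotic formula for an individual newform of prime level, even a conditional one, and our aim is to prove such a formula.

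\subsection{Newforms of prime level}
\subsubsection{Setting}
Fix an even integer $k\ge2$ and let $q$ be prime. Write $H_k(q)$ for the set of Hecke newforms of weight $k$ for $\Gamma_0(q)$, and $\lambda_f(n)$ for the Hecke eigenvalues of $f$, scaled so that $|\lambda_f(n)|\le d(n)$. Let $\nu$ be the hyperbolic probability measure on $\Gamma_0(q)\backslash\mathbb H$, and let $F$ be the positive multiple of $y^{k/2}f(z)$ with $\int|F|^2d\nu=1$. Put
\[
\Pi=\Sym^2f,\qquad L(s,\Pi)=\sum_{n\ge1}A(n)n^{-s}.
\]
Besides GRH we need the following.

\begin{hypothesis}
For every $\varepsilon>0$ we have, uniformly in $x\ge1$, $\alpha\in\mathbb R$ and $f$,
\[
\sum_{n\le x}A(n)e(n\alpha)\ll_\varepsilon x^{1/2}(qx)^\varepsilon .
\]
\end{hypothesis}

This is the folklore conjecture on additive twists recorded by Miller \cite{Miller}, with the dependence on the level that one asks for in the Lindel\"of Hypothesis. For a fixed form on $\mathrm{SL}_3(\mathbb Z)$ Miller proved the bound $x^{3/4+\varepsilon}$. Hypothesis A is not known to follow from GRH, and we have not been able to prove our theorems under GRH alone.

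\subsubsection{Results}

\begin{theorem}\label{thm:one}
Assume GRH. Let $f\in H_k(q)$ run through a sequence of newforms with $q\to\infty$ for which Hypothesis A holds. Then
\[
\int_{\Gamma_0(q)\backslash\mathbb H}|F(z)|^4\,d\nu(z)\longrightarrow2 .
\]
\end{theorem}

The Riemann Hypothesis is used only for $L(s,\Pi)$ and for $L(s,\Pi\times g)$, where $g$ is a holomorphic newform of level $q$ or $1$.

\subsection{Supersingular isogeny graphs}
\subsubsection{Setting}
Give each supersingular elliptic curve $E$ over $\overline{\mathbb F}_q$ the mass $m(E)=24/((q-1)|\Aut E|)$. By Eichler's formula this is a probability measure on the isomorphism classes. The adjacency operators of the $p$-isogeny graphs, $p\ne q$, commute and are self-adjoint. Their non-constant joint eigenvectors correspond to the forms $f\in H_2(q)$. We write $\phi_f$ for the eigenvector attached to $f$, taken real and of mean square one.

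\subsubsection{Results}
Eigenvectors of random regular graphs have Gaussian entries, by a theorem of Backhausz and Szegedy \cite{BS}. Our second result confirms the corresponding prediction for the fourth moment on these explicit Ramanujan graphs.

\begin{theorem}\label{thm:two}
Assume GRH. Let $f\in H_2(q)$ run through a sequence of newforms with $q\to\infty$ for which Hypothesis A holds. Then
\[
\sum_Em(E)\phi_f(E)^4\longrightarrow3 .
\]
\end{theorem}

\subsection{Comments on the proof and further work}
Both theorems reduce to the average of $L(\frac12,g)L(\frac12,\Pi\times g)$ over newforms $g$ of level $q$. Hypothesis A does not evaluate this average. It handles every part of the approximate functional equation for $L(\frac12,g)$ except the part of length $q^{1/3+o(1)}$, where the problem is self-dual and the resulting bound is $q^\varepsilon$ times the main term.

We treat that part by taking absolute values and using conditional bounds for moments. This way of passing a self-dual range was used by Soundararajan and Young \cite{SY} and by Lester and Radziwi\l\l{} \cite{LR}. In those papers there is a power of a logarithm to spare. Here there is none: even the sharp moment bounds of Soundararajan \cite{Sound} and Harper \cite{Harper1} give only a constant times the main term.

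The last saving comes from Harper's discovery that multiplicative sums exhibit better than square-root cancellation \cite{Harper2,Harper3}. Versions for Hecke eigenvalues are due to Hamdan, Leung and Wong \cite{HLW} and to Xu and Zheng \cite{XZ}. We need this cancellation to persist when the family is weighted by $L(\frac12,\Pi\times g)$, and we prove that it does under GRH alone (Proposition \ref{prop:middle}). Our majorant for the weight follows \cite{Harper1}, \cite{RS} and \cite{Zenz}.

The argument gives no rate of convergence, and it does not reach the conjecture of \cite{BKY} in the weight aspect. Hypothesis A enters only through Proposition \ref{prop:twisted}, which is needed only on average over the twist. A proof of that average estimate under GRH would remove the hypothesis.

\section{Overview of the argument}

\subsection{Reduction to a moment of $L$-functions}
Let $\kappa=2k$ for Theorem \ref{thm:one}, and $\kappa=k=2$ for Theorem \ref{thm:two}. Implied constants may depend on $k$ and $\varepsilon$. As $q$ is prime, $f$ has no complex multiplication and $\Pi$ is cuspidal.

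For $g\in H_\kappa(q)$ the root number of $L(s,g)$ is $\epsilon_g=\pm\sqrt q\,\lambda_g(q)$, where the sign depends only on $\kappa$. The function $L(s,\Pi\times g)$ is entire, has conductor $q^4$ and root number $1$, and its gamma factor $\gamma(s)$ depends only on $k$ and $\kappa$. Its Euler factor at $q$ is $1+O(1/q)$ for $\Re s\ge\frac12$ (see \cite[Section 2.2]{BK1} and \cite{GK}). A superscript $(q)$ indicates that the Euler factor at $q$ is removed.

The triple product formula \cite{GK,BSP,Watson,Ichino} states that $|\langle F^2,G\rangle|^2$ in the first case, and $\langle\phi_f^2,\phi_g\rangle^2$ in the second, equals\footnote{For probability measures, the constant in Ichino's formula is $\zeta(2)^2/2$ times the product of the local integrals at $\infty$ and $q$, divided by the volume. Up to $1+O(1/q)$ this quotient is $\frac{4\pi}{\kappa-1}\cdot2\big/\frac{\pi q}3$ in the first case and $1\big/\frac q{24}$ in the second. If $\epsilon_g=-1$, both the period and $L(\frac12,g)$ vanish.}
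\begin{equation}\label{eq:triple}
\big(1+O(q^{-1})\big)\frac{12\zeta(2)^2}{(\kappa-1)q}\cdot\frac{L(\frac12,g)L(\frac12,\Pi\times g)}{L(1,\Pi)^2L(1,\Sym^2g)} .
\end{equation}
Here $G$ is obtained from $g$ as $F$ is from $f$.

In the first case there are also $O(1)$ pairs of oldforms, and the two members of a pair have inner product $O(q^{-1/2})$. For each of them the local integral at $q$ is $O(1/q)$ \cite[Section 4]{Nelson}. Under GRH the oldforms therefore contribute $O(q^{-1+\varepsilon})$ to $\int|F|^4d\nu$. Put
\[
\omega_g=\frac{2\pi^2}{(\kappa-1)qL(1,\Sym^2g)},\qquad
\mathcal M=\sum_{g\in H_\kappa(q)}\omega_gL(\tfrac12,g)L(\tfrac12,\Pi\times g).
\]
By Parseval's identity and \eqref{eq:triple}, each of $\int|F|^4d\nu$ and $\sum_Em(E)\phi_f(E)^4-1$ is, for the appropriate $\kappa$, equal to
\begin{equation}\label{eq:parseval}
\big(1+O(q^{-1})\big)\frac{\zeta(2)\mathcal M}{L(1,\Pi)^2}+O(q^{-1+\varepsilon}).
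\end{equation}
Both theorems thus follow from the next one.

\begin{theorem}\label{thm:moment}
Assume GRH and Hypothesis A. Then $\mathcal M\sim2L(1,\Pi)^2/\zeta(2)$ as $q\to\infty$.
\end{theorem}

\subsection{Estimating the moment}
Fix a smooth function $U$ which is $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and let $\check U(w)=-\int U'(u)e^{wu}du$. Let $1\le H\le\frac1{100}\log q$ be a parameter. For $y>0$ define
\[
M_y(g)=\sum_{n}\frac{\lambda_g(n)}{\sqrt n}U\Big(\frac{\log(n/y)}H\Big)=\frac1{2\pi i}\int_{(2)}L(\tfrac12+w,g)y^w\check U(Hw)\frac{dw}w .
\]
Shifting the contour to the left and using the functional equation gives $L(\frac12,g)=M_y(g)+\epsilon_gM_y^*(g)$, where
\begin{equation}\label{eq:V}
\begin{gathered}
M_y^*(g)=\sum_\ell\frac{\lambda_g(\ell)}{\sqrt\ell}V_y(\ell),\\
V_y(\ell)=\frac1{2\pi i}\int_{(2)}\Big(\frac q{4\pi^2y\ell}\Big)^w\frac{\Gamma(\frac\kappa2+w)}{\Gamma(\frac\kappa2-w)}\check U(-Hw)\frac{dw}w .
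\end{gathered}
\end{equation}
Take $N=q^{1/3}$, $y_+=Ne^H$ and $y_-=Ne^{-2H}$. Since $\epsilon_gL(\frac12,g)=L(\frac12,g)$, we obtain
\begin{equation}\label{eq:split}
L(\tfrac12,g)=M^*_{y_+}(g)+\epsilon_gM_{y_-}(g)+\epsilon_gR(g),
\end{equation}
with
\[
R(g)=\sum_n\frac{\lambda_g(n)}{\sqrt n}K\Big(\frac{\log(n/N)}H\Big),\qquad K(u)=U(u-1)-U(u+2).
\]
The function $K$ is smooth and supported in $[-2,2]$.

The first two sums in \eqref{eq:split} have lengths $q^{2/3}e^{-H}$ and $q^{1/3}e^{-H}$. They are just short enough for Hypothesis A.

\begin{proposition}\label{prop:outer}
Assume GRH and Hypothesis A. Then
\[
\sum_g\omega_gL(\tfrac12,\Pi\times g)\big(M^*_{y_+}(g)+\epsilon_gM_{y_-}(g)\big)=\frac{2L(1,\Pi)^2}{\zeta(2)}+O(q^\varepsilon e^{-3H/4}).
\]
\end{proposition}

What remains is small in absolute value as soon as $H=o(\log q)$.

\begin{proposition}\label{prop:middle}
Assume GRH. Let $H=e^h$ with $h$ an integer, and suppose that $H\ge(\log q)^{3/4}$ and $H=o(\log q)$. Then
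\[
\sum_g\omega_g|L(\tfrac12,\Pi\times g)|\,|R(g)|=o\big(L(1,\Pi)^2\big).
\]
\end{proposition}

Proposition \ref{prop:outer} is proved in Sections \ref{sec:kloosterman} and \ref{sec:twisted}, and Proposition \ref{prop:middle} in Sections \ref{sec:majorant} and \ref{sec:middle}.

\section{Estimates for Kloosterman twists}\label{sec:kloosterman}

For $\Re s\ge0$ define
\[
\beta_s(m)=\sum_{d|m}\mu(d)d^{-2s}A(m/d)\quad\text{if }q\nmid m,
\]
and $\beta_s(m)=0$ if $q|m$. This function is multiplicative and $|\beta_s(m)|\le d_4(m)$. By the Hecke relations on $\mathrm{GL}_3$, for $\Re s>1$ and $g$ of level $q$ or $1$,
\begin{equation}\label{eq:series}
L^{(q)}(s,\Pi\times g)=L^{(q)}(2s,\Pi)\sum_m\frac{\beta_s(m)\lambda_g(m)}{m^s}.
\end{equation}
In this section $0<\delta<1/100$ is fixed and implied constants may depend on it.

\begin{proposition}\label{prop:kloosterman}
Assume Hypothesis A. Let $q|c$, $n\ge1$ and $\Re s\ge\frac12$. The series
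\[
D_s(w;n,c)=\sum_m\beta_s(m)S(m,n;c)m^{-w}
\]
continues holomorphically to $\Re w>\frac14$, with polynomial growth in vertical strips. On the line $\Re w=\frac12-\delta$,
\[
D_s(w;n,c)\ll c^{1/2+10\delta}(1+|w|)^{1/2+3\delta}.
\]
If $q|n$, the right-hand side may be multiplied by $q^{-1/2}$.
\end{proposition}

As in \cite{BK1}, we avoid a ramified Voronoi formula by passing to multiplicative characters. We need two lemmas.

\begin{lemma}\label{lem:additive}
Assume Hypothesis A. The series $\sum_mA(m)e(m\alpha)m^{-z}$ converges for $\Re z>\frac12$, and on $\Re z=\frac12+\delta$ it is $\ll q^\delta(1+|z|)^{1/2}$.
\end{lemma}

\begin{proof}
Convergence follows by partial summation. Take a smooth dyadic partition of unity with pieces $W(m/M)$, where $W$ is supported in $[1,4]$, and put $W_z(x)=x^{-z}W(x)$. Then
\[
\|\widehat{W_z}\|_1\ll\|W_z\|_2^{1/2}\|W_z'\|_2^{1/2}\ll(1+|z|)^{1/2}.
\]
By Fourier inversion the piece at $M$ equals
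\[
M^{-z}\int\widehat{W_z}(\xi)\sum_{m\le4M}A(m)e\big(m(\alpha+\xi/M)\big)\,d\xi\ll M^{-\delta}(qM)^{\delta/2}(1+|z|)^{1/2}.
\]
Now sum over $M$.
\end{proof}

\begin{lemma}\label{lem:characters}
Assume Hypothesis A. For $c\ge1$ and $(a,c)=1$ let
\[
\mathcal K(w;a,c)=\frac1{\varphi(c)}\sums_{\chi\bmod c}\tau(\chi)^2\bar\chi(a)L(w,\Pi\otimes\bar\chi),
\]
the sum being over primitive characters. On $\Re w=\frac12-\delta$ we have $\mathcal K(w;a,c)\ll c^{1/2+4\delta}q^{3\delta}(1+|w|)^{1/2+3\delta}$.
\end{lemma}

\begin{proof}
The component of $\Pi$ at $q$ is the Steinberg representation. So $L(w,\Pi\otimes\chi)=\sum A(m)\chi(m)m^{-w}$, and the functional equation is
\[
L(w,\Pi\otimes\bar\chi)=\gamma_{\chi(-1)}(w)\,\tau(\bar\chi)^3c^{-3w}\big(\bar\chi(q)^2q^{1-2w}\big)^{\iota}L(1-w,\Pi\otimes\chi).
\]
Here $\iota=1$ if $q\nmid c$ and $\iota=0$ if $q|c$. The factors $\gamma_{\pm1}(w)$ depend only on $k$, and are $O((1+|w|)^{3\delta})$ on our line. We insert this, use $\tau(\chi)^2\tau(\bar\chi)^2=c^2$, and detect the parity by $\frac12(1\pm\chi(-1))$. For $(x,c)=1$,
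\[
\sums_{\chi\bmod c}\tau(\bar\chi)\chi(x)=\sum_{\substack{c=dv\\(d,v)=1}}\mu^2(v)\varphi(d)e\Big(\frac{x\bar v}d\Big).
\]
We apply this with $x=\pm m\,\overline{aq^{2\iota}}$. The condition $(m,c)=1$ is a combination of additive characters with coefficients of total size at most $d(c)$.

It follows that $\mathcal K$ is $c^{2-3w}q^{\iota(1-2w)}$ times a combination of the functions $\gamma_{\pm1}(w)\sum_mA(m)e(m\alpha)m^{w-1}$, with coefficients of total size $O(d(c)^2)$. This holds for $\Re w<0$, and hence for $\Re w<\frac12$. Lemma \ref{lem:additive} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kloosterman}]
Selberg's identity gives
\[
S(m,n;c)=\sum_{d|(m,n,c)}d\,S(mn/d^2,1;c/d),
\]
and $q\nmid d$ because $q\nmid m$. For a prime $p$ put $\rho_p(x)=1/(p-1)$ if $p\nmid x$ and $\rho_p(x)=-1$ if $p|x$. Put $\rho_b=\prod_{p|b}\rho_p$ for squarefree $b$. Then for all integers $x$ and $c'\ge1$,
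\[
S(x,1;c')=\sum_{\substack{c'=c_0c_1\\(c_0,c_1)=1}}\mu^2(c_1)\rho_{c_1}(x)\frac1{\varphi(c_0)}\sums_{\chi\bmod c_0}\tau(\chi)^2\bar\chi(x)\chi(c_1)^2 .
\]
For prime powers this is the expansion of $S(x,1;c')$ in characters, and the general case follows by twisted multiplicativity.

Write $n=dn'$ and $c=dc_0c_1$. Let $\vartheta$ be the Dirichlet convolution of $m\mapsto\beta_s(dm)\rho_{c_1}(mn')$ with the Dirichlet inverse of $A$. It does not depend on $\chi$, and
\[
\sum_m\beta_s(dm)\rho_{c_1}(mn')\bar\chi(m)m^{-w}=L(w,\Pi\otimes\bar\chi)\sum_r\vartheta(r)\bar\chi(r)r^{-w}.
\]
The series $\sum\vartheta(r)r^{-w}$ is an Euler product. At $p\nmid dc_1q$ its factor is $1-p^{-2s-w}$. At each other prime the factor is $O(d_4(p^{v_p(d)}))$ for $\Re w\ge\frac14$, even with absolute values inside. Hence $\sum|\vartheta(r)|r^{-1/4}\ll c^\delta$. We have shown that
\[
D_s(w;n,c)=\sum_{\substack{d|(n,c)\\q\nmid d}}d^{1-w}\sum_{\substack{c/d=c_0c_1\\(c_0,c_1n')=1}}\mu^2(c_1)\sum_{(r,c_0)=1}\frac{\vartheta(r)}{r^w}\mathcal K(w;rn'\bar c_1^{\,2},c_0).
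\]
This gives the continuation. The bound follows from Lemma \ref{lem:characters}, since $dc_0\le c$ and $q\le c$. If $q|n$, then $q|n'$. In that case $q\nmid c_0$, so $dc_0\le c/q$.
\end{proof}

\section{A twisted first moment}\label{sec:twisted}

For $q\nmid m$ and $n\ge1$, Petersson's formula reads
\begin{equation}\label{eq:petersson}
\begin{split}
\sum_{g\in H_\kappa(q)}\omega_g\lambda_g(m)\lambda_g(n)=\mathbf 1_{m=n}&+2\pi i^\kappa\sum_{q|c}\frac{S(m,n;c)}cJ_{\kappa-1}\Big(\frac{4\pi\sqrt{mn}}c\Big)\\
&-\sum_{g\in H_\kappa(1)}c_g(n)\lambda_g(m),
\end{split}
\end{equation}
with $c_g(n)\ll d(n)/q$. The last sum comes from the oldforms, in the orthogonal basis of \cite[Proposition 2.6]{ILS}. In particular Weil's bound gives
\begin{equation}\label{eq:orth}
\sum_g\omega_g\lambda_g(n)=\mathbf 1_{n=1}+O(q^{-1+\varepsilon})\qquad(n<q).
\end{equation}

\begin{proposition}\label{prop:twisted}
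Assume GRH and Hypothesis A. For $\ell<q$,
\begin{align*}
\sum_g\omega_gL(\tfrac12,\Pi\times g)\lambda_g(\ell)&=2L^{(q)}(1,\Pi)\frac{\beta_{1/2}(\ell)}{\sqrt\ell}+O(q^{-1/2+\varepsilon}\ell^{1/4}),\\
\sum_g\omega_g\epsilon_gL(\tfrac12,\Pi\times g)\lambda_g(\ell)&\ll q^{-1/4+\varepsilon}\ell^{1/4}.
\end{align*}
\end{proposition}

\begin{proof}
Let $\Omega(z)=e^{z^2}\gamma(\frac12+z)/\gamma(\frac12)$. By the functional equation, $L(\frac12,\Pi\times g)$ equals
\begin{equation}\label{eq:afe}
\frac1{\pi i}\int_{(\varepsilon)}L^{(q)}(\tfrac12+z,\Pi\times g)q^{2z}\Omega(z)\frac{dz}z+O(q^{-1+3\varepsilon}),
\end{equation}
where the Lindel\"of bound was used to remove the Euler factor at $q$. The error is acceptable in both sums. Since $\epsilon_g\lambda_g(\ell)=\pm\sqrt q\,\lambda_g(q\ell)$, we must average the integral against $\lambda_g(n)$ for $n=\ell$ and $n=q\ell$. We move it to $\Re z=2$ and apply \eqref{eq:series} and \eqref{eq:petersson}.

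The oldforms give integrals of the shape \eqref{eq:afe} with $g$ of level one, and contribute $O(q^{-1+\varepsilon})$. The diagonal term vanishes for $n=q\ell$. For $n=\ell$ it is
\[
\frac1{\pi i}\int_{(2)}L^{(q)}(1+2z,\Pi)\frac{\beta_{1/2+z}(\ell)}{\ell^{1/2+z}}q^{2z}\Omega(z)\frac{dz}z=2L^{(q)}(1,\Pi)\frac{\beta_{1/2}(\ell)}{\sqrt\ell}+O(q^{-1/2+\varepsilon}),
\]
as we see by shifting to $\Re z=-\frac14$.

In the remaining terms we insert
\[
J_{\kappa-1}(x)=\frac1{2\pi i}\int_{(\frac14+6\delta)}\frac{\Gamma(\frac{\kappa-1}2-v)}{\Gamma(\frac{\kappa+1}2+v)}\Big(\frac x2\Big)^{2v}dv .
\]
The quotient of gamma functions is $O((1+|v|)^{-3/2-12\delta})$, and the sum over $m$ becomes $D_{1/2+z}(\frac12+z-v;n,c)$. For each $c$ and $v$ we move $z$ to the line $\Re z=\frac14+5\delta$, on which $\Re(\frac12+z-v)=\frac12-\delta$. By Proposition \ref{prop:kloosterman} both integrals converge absolutely, and the total is
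\[
\ll q^{1/2+10\delta}\sum_{q|c}\frac1c\Big(\frac{\sqrt n}c\Big)^{1/2+12\delta}c^{1/2+10\delta}\ll q^{-1/2+8\delta}n^{1/4+6\delta}.
\]
When $n=q\ell$ there is a further factor $q^{-1/2}$. Taking $\delta$ small gives both claims.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:outer}]
Put $Y=q/y_+=q^{2/3}e^{-H}$. For $\Re w>0$ we have $\check U(-Hw)\ll_B(1+|w|)^{-B}$. So \eqref{eq:V} gives $V_{y_+}(\ell)\ll_B(Y/\ell)^B$ for every $B>0$, and the terms with $\ell\ge q$ are negligible. The error terms in Proposition \ref{prop:twisted} contribute
\[
\ll q^{-1/2+\varepsilon}Y^{3/4}+q^{-1/4+\varepsilon}(q^{1/3}e^{-H})^{3/4}\ll q^\varepsilon e^{-3H/4}.
\]
The main terms add up to
\[
2L^{(q)}(1,\Pi)\cdot\frac1{2\pi i}\int_{(2)}\frac{L^{(q)}(1+w,\Pi)}{\zeta^{(q)}(2+w)}\Big(\frac Y{4\pi^2}\Big)^w\frac{\Gamma(\frac\kappa2+w)}{\Gamma(\frac\kappa2-w)}\check U(-Hw)\frac{dw}w .
\]
We shift to $\Re w=-\frac14$. The pole at $w=0$ gives $2L(1,\Pi)^2/\zeta(2)+O(q^{-1+\varepsilon})$. The new integral is $O(q^\varepsilon Y^{-1/4}e^{H/4})$, which is acceptable.
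\end{proof}

\section{A majorant for the central values}\label{sec:majorant}

In this section and the next we assume GRH, and $H=e^h$ is as in Proposition \ref{prop:middle}. We write $\mathcal L=\log q$, and $C$ denotes a constant which may change from line to line.

The prime number theorem under GRH \cite[Theorem 5.15]{IK}, applied to $\Pi\otimes|\cdot|^{it}$, gives
\begin{equation}\label{eq:primes}
\sum_{y<p\le x}\frac{A(p)}{p^{1+s}}\ll y^{-1/3}\log\big(q(2+|s|)\big)\qquad(x\ge y\ge2,\ \Re s\ge-\tfrac1{10}).
\end{equation}
By partial summation the same bound holds with a bounded monotone weight. In particular
\begin{equation}\label{eq:L1}
\exp\Big(\sum_{p\le y}\frac{A(p)}p\Big)\asymp L(1,\Pi)\qquad(y\ge\mathcal L^3),
\end{equation}
and $L(1,\Pi)=q^{o(1)}$. The sum of the squares of the Satake parameters of $\Pi$ at $p\neq q$ is $A_2(p)=A(p)^2-2A(p)$.

Let $X_p$ be independent random variables with the Sato--Tate distribution on $[-2,2]$, and define $X(n)$ by the Hecke relations. The $X(n)$ are orthonormal. A polynomial in the $X_p$ has \emph{length} at most $x$ if it is a linear combination of the $X(n)$ with $n\le x$. Its value at $g$ is obtained by setting $X_p=\lambda_g(p)$, which lies in $[-2,2]$ by Deligne's bound.

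\subsection{Construction}
Let $x_i=\exp(e^i)$ and $u_i=\mathcal L/e^i$, so that $e^H=x_h$. Let $B_1$ be the set of primes up to $x_1$, and $B_i$ the set of primes in $(x_{i-1},x_i]$ for $i\ge2$. Let $I$ be the largest index with $u_I\ge u_*$, where $u_*$ is a large absolute constant. Put
\[
\ell_i=2\lceil4u_i^{3/4}\rceil,\qquad r_i=\lfloor u_i/1000\rfloor,\qquad\psi_j(n)=n^{-1/\log x_j}\max\Big(0,1-\frac{\log n}{\log x_j}\Big).
\]
For $\theta=\pm1$ and $1\le i\le j\le I$ define
\[
\mathcal P^\theta_{i,j}=\sum_{p\in B_i}\Big(\big(A(p)\psi_j(p)+\theta\mathbf 1_{p\le e^H}\big)\frac{X_p}{\sqrt p}+A_2(p)\psi_j(p^2)\frac{X_p^2-2}{2p}\Big).
\]
Each summand is $O(p^{-1/2})$ and has mean $O(1/p)$. Hoeffding's lemma therefore gives
\begin{equation}\label{eq:hoeffding}
\E\exp(z\mathcal P^\theta_{i,j})\le e^{C(1+z^2)}\qquad(z\in\mathbb R).
\end{equation}
Write $E_\ell(y)=\sum_{m\le\ell}y^m/m!$, which is positive for even $\ell$. With $C_0$ a sufficiently large constant, set
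\[
\mathcal W_\theta=\sum_{j=1}^Ie^{C_0u_j}\mathcal Q_j\prod_{i\le j}E_{\ell_i}(\mathcal P^\theta_{i,j}),\qquad
\mathcal Q_j=\sum_{j<j'\le I}\ \sum_{\theta'=\pm1}\bigg(\frac{\mathcal P^{\theta'}_{j+1,j'}}{u_{j+1}^{3/4}}\bigg)^{2r_{j+1}},
\]
except that $\mathcal Q_I=1$. The polynomial $\mathcal W_\theta$ is non-negative. Its length is at most $q^{1/100}$, because $\sum_{i\le I}2\ell_i/u_i+4/1000\le1/100$ when $u_*$ is large.

\begin{lemma}\label{lem:majorant}
For every $g\in H_\kappa(q)$ we have $|L(\frac12,\Pi\times g)|^2\ll\mathcal W_+(g)\mathcal W_-(g)$.
\end{lemma}

\begin{proof}
Call $i$ good if $|\mathcal P^\theta_{i,j'}(g)|\le u_i^{3/4}$ for all $j'\ge i$ and both $\theta$. The index $1$ is good when $q$ is large. Let $j\le I$ be maximal such that $1,\dots,j$ are good. Then $\mathcal Q_j(g)\ge1$.

We use Chandee's inequality \cite[Theorem 2.1]{Chandee} with $x=x_j$. It bounds $\log|L(\frac12,\Pi\times g)|$ by the Dirichlet series for the logarithm at $\frac12$, weighted by $\psi_j$, plus $O(\mathcal L/\log x_j)$. Cubes and higher prime powers contribute $O(1)$. The terms involving $\theta$ cancel between the two signs, so
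\[
2\log|L(\tfrac12,\Pi\times g)|\le\sum_{\theta=\pm1}\Big(\sum_{i\le j}\mathcal P^\theta_{i,j}(g)+C_0u_j\Big).
\]
Finally $e^y\le(1+e^{-\ell})E_\ell(y)$ for even $\ell$ and $y\le\ell/e^2$, by \cite[Lemma 1]{RS}. This applies to each $\mathcal P^\theta_{i,j}(g)$ with $i\le j$, and $\prod_i(1+e^{-\ell_i})\ll1$.
\end{proof}

\subsection{Averages in the random model}
For real $y$, even $\ell$ and $2r\le u$ we have
\[
E_\ell(y)\le e^y+2^{-\ell}e^{-2y},\qquad(y/u^{3/4})^{2r}\le u^{-r/2}\big(e^{\sqrt u\,y}+e^{-\sqrt u\,y}\big).
\]
The first inequality follows from Taylor's theorem, and the second from $y^{2r}\le(2r/\sqrt u)^{2r}e^{\sqrt u|y|}$. They bound $\mathcal W_\theta$ by a positive combination of exponentials,
\begin{equation}\label{eq:exponentials}
\mathcal W_\theta\le\sum_\ba c_\ba e^{\mathcal G_\ba}.
\end{equation}
Here $\ba$ consists of an index $j$, a subset $\mathcal S\subset\{1,\dots,j\}$ and, if $j<I$, a choice of $j'$, $\theta'$ and a sign. Explicitly,
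\begin{gather*}
\mathcal G_\ba=\sum_{i\le j,\ i\notin\mathcal S}\mathcal P^\theta_{i,j}-2\sum_{i\in\mathcal S}\mathcal P^\theta_{i,j}\pm\sqrt{u_{j+1}}\,\mathcal P^{\theta'}_{j+1,j'},\\
c_\ba=e^{C_0u_j}u_{j+1}^{-r_{j+1}/2}\prod_{i\in\mathcal S}2^{-\ell_i},
\end{gather*}
where the expressions with index $j+1$ are omitted if $j=I$.

Fix an integer $J\ge1$ and put $P=x_{h+J}$. Since $H=o(\mathcal L)$, we have $u_{h+J}\to\infty$ and $P=q^{o(1)}$. Call $\ba$ \emph{regular} if $j\ge h+J$ and every element of $\mathcal S$ exceeds $h+J$.

The $u_j$ form a geometric progression, there are $O(\log u_j)$ choices of $j'$, and $u_{j+1}^{-r_{j+1}/2}$ decays faster than any exponential in $u_j$. Hence for every fixed $C$,
\begin{equation}\label{eq:mass}
\sum_\ba c_\ba C^{|\mathcal S|}e^{Cu_j}\ll1,\qquad\sum_{\ba\text{ irregular}}c_\ba C^{|\mathcal S|}e^{Cu_j}=o(1).
\end{equation}
Together with \eqref{eq:hoeffding} and $I\le\log\mathcal L$, this shows that
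\begin{equation}\label{eq:crude}
\E\,\mathcal W_\theta^2\ll\mathcal L^C .
\end{equation}

By a \emph{multiplier} we mean a product $\Upsilon=\prod_{p\le P}\Upsilon_p(X_p)$ of positive functions with
\[
\log\Upsilon_p(X)=\xi_p\frac X{\sqrt p}+\eta_p\frac{X^2-2}p+O(p^{-3/2})\qquad(|X|\le2),
\]
where $\xi_p$, $\eta_p$ and the implied constant are absolutely bounded. Put $\xi_p'=\xi_p+\theta\mathbf 1_{p\le e^H}$ and
\[
\mathcal N_\theta(\Upsilon)=L(1,\Pi)\exp\bigg(\sum_{p\le P}\frac{A(p)\xi_p'+\frac12\xi_p'^2-\eta_p}p\bigg).
\]

\begin{lemma}\label{lem:multiplier}
For every multiplier, $\sum_\ba c_\ba\E[e^{\mathcal G_\ba}\Upsilon]\ll\mathcal N_\theta(\Upsilon)$, with a constant independent of $J$. The irregular $\ba$ contribute $o(\mathcal N_\theta(\Upsilon))$, uniformly in $\Upsilon$.
\end{lemma}

\begin{proof}
For $p>P$ set $\Upsilon_p=1$ and $\xi_p'=\eta_p=0$. Let
\[
\mathcal N_i=\exp\bigg(\sum_{p\in B_i}\frac{\frac12(A(p)+\xi_p')^2-\frac12A_2(p)-\eta_p}p\bigg).
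\]
Then $\mathcal N_i\asymp1$. Also $\prod_{i\le I}\mathcal N_i\asymp\mathcal N_\theta(\Upsilon)$, by \eqref{eq:L1} and the identity $A(p)^2-A_2(p)=2A(p)$.

The expectation factors over the blocks $B_i$. For $p\le x_j$, both $\psi_j(p)$ and $\psi_j(p^2)$ are $1+O(\log p/\log x_j)$. Since $\E X_p=0$ and $\E X_p^2=1$, a block with $i\le j$ and $i\notin\mathcal S$ contributes
\[
\mathcal N_i\exp\bigg(O\Big(\sum_{p\in B_i}\Big(\frac{\log p}{p\log x_j}+p^{-3/2}\Big)\Big)\bigg).
\]
The product of these error factors over $i\le j$ is bounded.

In every other block the coefficient of $\mathcal P$ is some $z\in\{0,-2,\pm\sqrt{u_{j+1}}\}$. By Cauchy--Schwarz and Hoeffding's lemma, such a block contributes at most $e^{C(1+z^2)}\mathcal N_i$. There are at most $\log u_j$ blocks beyond $B_j$. Therefore $\E[e^{\mathcal G_\ba}\Upsilon]\ll C^{|\mathcal S|}e^{Cu_j}\mathcal N_\theta(\Upsilon)$, and the lemma follows from \eqref{eq:mass}.
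\end{proof}

\section{The self-dual range}\label{sec:middle}

\subsection{Heuristics}
Regard $R$ as a polynomial in the $X_p$, and write
\[
L_p(s)=\big(1-X_pp^{-1/2-s}+p^{-1-2s}\big)^{-1},\qquad\mathcal F(s)=\prod_{p\le P}L_p(s).
\]
Given the primes up to $P$, the mean square of $R$ should be about the average of $e^{-J}|\mathcal F(i\tau/H)|^2$ over bounded $\tau$. The primes up to $e^H$ hardly see $\tau$, and their effect is absorbed by the terms with $\theta$ in $\mathcal W_\theta$. Cauchy--Schwarz then gives the bound $O(L(1,\Pi)^2)$, which is the size of the main term.

The primes between $e^H$ and $P$ do see $\tau$. The mean of $|\mathcal F(i\tau/H)|^2$ comes from outcomes in which these $X_p$ correlate with $\cos(\tau\log p/H)$. When $J$ is large, it is unlikely that this happens for any bounded $\tau$. Separating such outcomes before applying Cauchy--Schwarz gives the saving.

\subsection{Averaging over the large primes}

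\begin{lemma}\label{lem:large}
Let $\Theta\ge0$ be a function of $(X_p)_{p\le P}$, and put $\mathcal E_\ba(s)=\E[e^{\mathcal G_\ba}|\mathcal F(s)|^2\Theta]$. For every $\ba$ and every fixed $B$,
\begin{align*}
\E[e^{\mathcal G_\ba}R^2\Theta]\ll_B{}&e^{-J}\int_{\mathbb R}\mathcal E_\ba\Big(\frac{i\tau}H\Big)\frac{d\tau}{(1+|\tau|)^B}\\
&+o(1)\int_{\mathbb R}\Big(\mathcal E_\ba\Big(\frac{i\tau}H\Big)+\mathcal E_\ba\Big(\frac{i\tau}H-\frac1{\log P}\Big)\Big)\frac{d\tau}{(1+|\tau|)^B}.
\end{align*}
The implied constant is independent of $J$, and the $o(1)$ is uniform in $\ba$ and $\Theta$.
\end{lemma}

\begin{proof}
Let $\E'$ denote expectation over the $X_p$ with $p>P$, with respect to the product probability measure obtained by weighting with $e^{\mathcal G_\ba}$. Its density at $p$ is $1+b_pX_p/\sqrt p+O(\mathcal L/p)$. On each block $b_p=zA(p)\psi_{j''}(p)$ for some $j''$ and some $|z|\le\sqrt{\mathcal L}$. The density is $1$ for $p>x_I$.

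Let $\Re s_1,\Re s_2\ge-\frac1{100}$. We have $\E[L_p(s_1)L_p(s_2)]=(1-p^{-1-s_1-s_2})^{-1}$. Since the density has mean one,
\[
\frac{\E'[L_p(s_1)L_p(s_2)]}{\E[L_p(s_1)L_p(s_2)]}=1+b_p\big(p^{-1-s_1}+p^{-1-s_2}\big)+O(\mathcal Lp^{-7/5}).
\]
Let $\Xi(s_1,s_2)$ be the product of these ratios over $P<p\le x_I$. It is holomorphic. We apply \eqref{eq:primes} on each block and use $\log P\ge\mathcal L^{3/4}$. This gives $\Xi(s_1,s_2)\ll(2+|s_1|)(2+|s_2|)$.

Put $\widetilde K(s)=\int K(u)e^{su}du$ and $\zeta_P(s)=\zeta(s)\prod_{p\le P}(1-p^{-s})$. By Mellin inversion,
\begin{align*}
\E'R^2=\frac{H^2}{(2\pi i)^2}\int_{(1)}\int_{(1)}&\mathcal F(s_1)\mathcal F(s_2)\zeta_P(1+s_1+s_2)\Xi(s_1,s_2)\\
&\times N^{s_1+s_2}\widetilde K(Hs_1)\widetilde K(Hs_2)\,ds_1\,ds_2 .
\end{align*}
We move $s_1$ to the imaginary axis, and then $s_2$ to the line $\Re s_2=-1/\log P$. We cross a pole at $s_2=-s_1$, where $\zeta_P$ has residue $\ll1/\log P=e^{-J}/H$. As $\widetilde K$ decays rapidly, the pole contributes
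\[
\ll e^{-J}\int_{\mathbb R}|\mathcal F(i\tau/H)|^2(1+|\tau|)^{-B}d\tau .
\]

On the line $\Re s=-1/\log P$ we have $\zeta(1+s)\ll\log P+|s|$. For $p\le P$ we also have $|1-p^{-s}|\ll\min(1,|s|\log p)$ there. Hence $\zeta_P(1+s)\ll(2+|s|\log P)^C$. Moreover $|N^{s_1+s_2}|=\exp(-u_{h+J}/3)=o(1)$ on the new contours. In the remaining double integral we substitute $\operatorname{Im}s_i=\tau_i/H$ and use $|\mathcal F(s_1)\mathcal F(s_2)|\le|\mathcal F(s_1)|^2+|\mathcal F(s_2)|^2$. Averaging over the primes up to $P$ completes the proof.
\end{proof}

\subsection{A Gaussian lemma}
For positive integers $n,n'$ and real $t,t'$ put
\[
\Gamma(n,t;n',t')=4\int_1^{e^{\min(n,n')}}\cos(tv)\cos(t'v)\frac{dv}v .
\]
Given a finite set $\mathcal T$ of pairs $(n,t)$, let $\mathbf Y=(Y_{n,t})$ be the centered Gaussian vector in $\mathbb R^{\mathcal T}$ with this covariance. Let $\boldsymbol\mu_\tau$ be the vector with coordinates $\Gamma(n,t;n,\tau)$. The next lemma is a qualitative form of the barrier argument in \cite{Harper2}.

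\begin{lemma}\label{lem:gauss}
For every $0<\delta<\frac12$ there are a finite set $\mathcal T$ and a continuous function $\Psi:\mathbb R^{\mathcal T}\to[0,1]$ such that
\[
\E[1-\Psi(\mathbf Y)]\le\delta,\qquad\int_{\mathbb R}\E\,\Psi(\mathbf Y+\boldsymbol\mu_\tau)\frac{d\tau}{(1+|\tau|)^2}\le8\delta .
\]
\end{lemma}

\begin{proof}
Choose $M$ with $2^{-M}\le\delta$. Let $n_0$ be a large integer and $n_m=n_0^m$. Let $\mathcal T$ consist of the pairs $(n_m,t)$ with $1\le m\le M$, where $t$ runs over an $e^{-n_m}$-net of $[\delta,1/\delta]$ with $O_\delta(e^{n_m})$ points. Let $\Psi$ be $1$ where every coordinate satisfies $y_{n,t}\le2n$, and $0$ where some coordinate satisfies $y_{n,t}\ge2n+1$.

For $t\ge\delta$ we have $\Gamma(n,t;n,t)=2n+O_\delta(1)$. The Gaussian tail bound gives $\mathbb P(Y_{n,t}>2n)\ll_\delta n^{-1/2}e^{-n}$. Summing over $\mathcal T$, we get $\E[1-\Psi(\mathbf Y)]\ll_\delta n_0^{-1/2}$.

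Now let $\delta\le|\tau|\le1/\delta$, and let $t_m$ be the point of the $m$th net nearest to $|\tau|$. Then $\Gamma(n_m,t_m;n_m,\tau)=2n_m+O_\delta(1)$. Consider the $M$ variables
\[
\frac{Y_{n_m,t_m}+\Gamma(n_m,t_m;n_m,\tau)-2n_m}{\sqrt{2n_m}} .
\]
Their means are $O_\delta(n_0^{-1/2})$, and their covariance matrix is the identity plus $O_\delta(n_0^{-1/2})$. If $\Psi(\mathbf Y+\boldsymbol\mu_\tau)>0$, all of them are less than $n_0^{-1/2}$. As $n_0\to\infty$ the probability of this event tends to $2^{-M}$, uniformly in $\tau$. So for large $n_0$ these $\tau$ contribute at most $4\delta$ to the integral. The other $\tau$ contribute at most $4\delta$ trivially.
\end{proof}

\subsection{Proof of Proposition \ref{prop:middle}}
Fix $\delta$ and take $\mathcal T$ and $\Psi$ from Lemma \ref{lem:gauss}. Let $J$ be the largest $n$ occurring in $\mathcal T$. Define $\mathbf Z=(Z_{n,t})_{(n,t)\in\mathcal T}$ by
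\[
Z_{n,t}=\sum_{H<\log p\le He^n}2\cos\Big(\frac{t\log p}H\Big)\frac{X_p}{\sqrt p},
\]
and put
\[
\mathcal V_+=\frac{\mathcal W_+}{L(1,\Pi)^2H^{1/2}},\qquad\mathcal V_-=\frac{\mathcal W_-R^2}{L(1,\Pi)^2H^{-1/2}} .
\]
Below, constants are independent of $\delta$ unless indicated, and $o(1)$ refers to $q\to\infty$ with $\delta$ fixed.

\subsubsection{Step 1: Sizes in the random model}
By \eqref{eq:L1} we have $\mathcal N_+(1)\asymp L(1,\Pi)^2H^{1/2}$.

Next let $s=\sigma+i\tau/H$ with $\sigma=0$ or $\sigma=-1/\log P$. Then $|\mathcal F(s)|^2$ is a multiplier with $\xi_p=2\Re p^{-s}$ and $\eta_p=\Re p^{-2s}$. Take $\theta=-1$. For $p\le e^H$, both $\xi'_p$ and $\eta_p$ are $1+O(\min(1,|s|\log p))$. These primes therefore contribute $\ll L(1,\Pi)H^{-1/2}(2+|\tau|)^C$ to the exponential in $\mathcal N_-$.

The primes in $(e^H,P]$ contribute $e^{O(J)}$. When $\sigma=0$ we have $\frac12\xi_p^2-\eta_p=1$, and by \eqref{eq:primes} they contribute $\ll e^J(2+|\tau|)^C$. Thus
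\begin{equation}\label{eq:Nminus}
\mathcal N_-(|\mathcal F(s)|^2)\ll L(1,\Pi)^2H^{-1/2}(2+|\tau|)^C\times\begin{cases}e^J&\text{if }\sigma=0,\\e^{O(J)}&\text{if }\sigma=-1/\log P.\end{cases}
\end{equation}
Multiplying either multiplier by $e^{\pm Z_{n,t}}$ changes $\mathcal N_\pm$ by a factor $e^{O(J)}$. We now combine \eqref{eq:exponentials}, Lemma \ref{lem:multiplier} and, for $\mathcal V_-$, Lemma \ref{lem:large} with $B=C+2$. This gives
\begin{equation}\label{eq:sizes}
\E\,\mathcal V_\pm\ll1,\qquad\E[\mathcal V_\pm e^{|Z_{n,t}|}]\ll_\delta1 .
\end{equation}

\subsubsection{Step 2: The saving in the random model}
Let $\mathbb Q_\ba$ and $\mathbb Q_{\ba,\tau}$ be the probability measures with densities proportional to $e^{\mathcal G_\ba}$ and $e^{\mathcal G_\ba}|\mathcal F(i\tau/H)|^2$. The irregular $\ba$ are negligible by Lemma \ref{lem:multiplier}. So the argument of Step 1 also gives
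\begin{align*}
\E[\mathcal V_+(1-\Psi(\mathbf Z))]&\ll\max_{\ba\text{ regular}}\E_{\mathbb Q_\ba}[1-\Psi(\mathbf Z)]+o(1),\\
\E[\mathcal V_-\Psi(\mathbf Z)]&\ll\int_{\mathbb R}\max_{\ba\text{ regular}}\E_{\mathbb Q_{\ba,\tau}}[\Psi(\mathbf Z)]\frac{d\tau}{(1+|\tau|)^2}+o(1).
\end{align*}

Let $\ba$ be regular. Under $\mathbb Q_{\ba,\tau}$ the $X_p$ with $e^H<p\le P$ are independent, with variance $1+O(p^{-1/2})$ and mean
\[
\frac{A(p)\psi_j(p)+2\cos(\tau\log p/H)}{\sqrt p}+O\Big(\frac1p\Big).
\]
Under $\mathbb Q_\ba$ the same holds without the cosine. By \eqref{eq:primes}, the terms with $A(p)\psi_j(p)$ change the mean of $\mathbf Z$ by $o(1)$.

Mertens' theorem and the central limit theorem now show that $\mathbf Z$ converges in law to $\mathbf Y$ under $\mathbb Q_\ba$. For each fixed $\tau$ they show that it converges in law to $\mathbf Y+\boldsymbol\mu_\tau$ under $\mathbb Q_{\ba,\tau}$. The convergence is uniform in $\ba$. By dominated convergence and Lemma \ref{lem:gauss},
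\begin{equation}\label{eq:saving}
\E[\mathcal V_+(1-\Psi(\mathbf Z))]+\E[\mathcal V_-\Psi(\mathbf Z)]\ll\delta+o(1).
\end{equation}

\subsubsection{Step 3: Returning to the family}
Let $Q$ be a fixed monomial on $\mathbb R^{\mathcal T}$. The polynomial $\mathcal V_\pm Q(\mathbf Z)$ has length at most $q^{1/100+2/3+o(1)}\le q^{3/4}$. Trivially $|R|\le q^{1/6+o(1)}$ and $|Z_{n,t}|\le q^{o(1)}$. So by \eqref{eq:crude} the coefficients of this polynomial have $\ell^2$-norm at most $q^{1/3+o(1)}$, and $\ell^1$-norm at most $q^{17/24+o(1)}$. From \eqref{eq:orth} we obtain
\[
\sum_g\omega_g\mathcal V_\pm(g)Q(\mathbf Z(g))=\E[\mathcal V_\pm Q(\mathbf Z)]+O(q^{-1/4}).
\]

Consider the two positive measures on $\mathbb R^{\mathcal T}$ obtained by pushing forward $\omega_g\mathcal V_\pm(g)$ and $\mathcal V_\pm\,d\mathbb P$ under $\mathbf Z$. We have just seen that their moments differ by $o(1)$. By \eqref{eq:sizes} the second measure has bounded exponential moments. Along any sequence of $q$ and $f$ it therefore has a subsequence converging, with all its moments, to a measure that is determined by its moments. The first measure converges weakly to the same limit.

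Hence the integrals of a bounded continuous function against the two measures differ by $o(1)$. In particular the first bound in \eqref{eq:sizes}, and the bound \eqref{eq:saving}, remain true with $\E$ replaced by $\sum_g\omega_g$.

\subsubsection{Step 4: Conclusion}
By Lemma \ref{lem:majorant},
\[
|L(\tfrac12,\Pi\times g)|\,|R(g)|\ll L(1,\Pi)^2\big(\mathcal V_+(g)\mathcal V_-(g)\big)^{1/2}.
\]
Write $1=\Psi+(1-\Psi)$, with $\Psi=\Psi(\mathbf Z(g))$, and apply Cauchy--Schwarz to each part. We get
\begin{align*}
\sum_g\omega_g(\mathcal V_+\mathcal V_-)^{1/2}\le{}&\Big(\sum_g\omega_g\mathcal V_+\Big)^{1/2}\Big(\sum_g\omega_g\mathcal V_-\Psi\Big)^{1/2}\\
&+\Big(\sum_g\omega_g\mathcal V_+(1-\Psi)\Big)^{1/2}\Big(\sum_g\omega_g\mathcal V_-\Big)^{1/2}.
\end{align*}
By Step 3 this is $\ll\sqrt\delta+o(1)$. Since $\delta$ is arbitrary, the proposition follows.\qed

\section{Proof of the main theorems}

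Recall that $L(1,\Pi)=q^{o(1)}$. For each fixed $\eta>0$, the error term in Proposition \ref{prop:outer} is therefore $o(L(1,\Pi)^2)$, uniformly for $\eta\log q\le H\le\frac1{100}\log q$. By a diagonal argument the same is true for some function $\eta=\eta(q)$ tending to zero, and we may assume that $\eta\ge(\log q)^{-1/4}$. Choose an integer $h$ such that $H=e^h$ satisfies $\eta\log q\le H<e\eta\log q$. Then Proposition \ref{prop:middle} applies as well.

Inserting \eqref{eq:split} into the definition of $\mathcal M$ and using the two propositions, we obtain
\[
\mathcal M=\Big(\frac2{\zeta(2)}+o(1)\Big)L(1,\Pi)^2 .
\]
This proves Theorem \ref{thm:moment}. By \eqref{eq:parseval}, the case $\kappa=2k$ gives Theorem \ref{thm:one}, and the case $\kappa=k=2$ gives Theorem \ref{thm:two}.\qed

\end{document}
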